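\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\gep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Random walk in cooling random environment:\\
short proofs of the strong law and the large deviation principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Avena, Chino, da Costa and den Hollander~\cite{ACCH} showed that a one-dimensional random
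walk in random environment keeps its almost sure speed and its quenched large deviation rate
function when the environment is resampled at deterministic times with diverging gaps. We give
short proofs of both statements. Large deviations follow from the bounded differences inequality
and a union bound, because the positions of the walk at the resampling times can be chosen in
only subexponentially many ways. The strong law at positive speed follows from a variance
computation and the static strong law, with no estimate on slow-down probabilities. The proofs
only require the gaps to diverge in the Ces\`aro sense. They also give the cooling ergodic
theorem of~\cite{ACCH} under a weaker hypothesis, and improve its concentration inequality for
cumulants from stretched exponential to exponential.
\end{abstract}

\section{Introduction, main results and discussion}

The long-time behaviour of a one-dimensional Random Walk in Random Environment (RWRE) is
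shaped by traps. Avena and den Hollander~\cite{AdH} proposed to weaken these traps by drawing
a fresh environment at prescribed times. When the gaps between these times grow, the resulting
process is called \emph{Random Walk in Cooling Random Environment} (RWCRE). They proved
that it obeys a weak law of large numbers with the speed of RWRE.

The main result of Avena, Chino, da Costa and den Hollander~\cite{ACCH} is that RWCRE also
inherits from RWRE the Strong Law of Large Numbers (SLLN) and the quenched Large Deviation
Principle (LDP). Their proof has two substantial components. One is an ergodic theorem for sums
of independent pieces, obtained from a multi-layer decomposition and high moments. The other is
a concentration inequality for the static cumulant generating function, obtained by passing from
hitting times to half-lines and then to intervals. Avena and da Costa~\cite{AC20} extended the
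ergodic theorem to unbounded variables and general gaps, and surveyed the subject in~\cite{AC26}.

In this paper we prove the SLLN and the LDP directly. The only facts about RWRE that we import
are the classical Propositions~\ref{p:speed} and~\ref{p:static} below. The two auxiliary theorems
of~\cite{ACCH} come out of the argument in a stronger form.

\medskip\noindent
{\bf Outline.}
Sections~\ref{s:RWRE} and~\ref{s:RWCRE} set up the two models. Section~\ref{s:results}
contains the theorems, and Section~\ref{s:disc} compares the proofs with earlier work. The
ergodic theorem is proved in Section~\ref{s:CET}, the concentration estimates in
Section~\ref{s:conc}, and the SLLN and the LDP in Section~\ref{s:final}.

\subsection{RWRE: two classical facts}
\label{s:RWRE}

Write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The hypothesis on the environment is that
of~\cite{ACCH}.

\begin{definition}[{\bf Basic environment law}]
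A product measure $\mu=\alpha^\Z$ is \emph{basic} if $\alpha$ is a probability measure on
$[\fc,1-\fc]$ for some $\fc>0$ (uniform ellipticity) that charges both $(0,\frac12)$ and
$(\frac12,1)$ (nestedness).
\end{definition}

Put $\cE=[\fc,1-\fc]^\Z$, $\kappa=\log(1/\fc)$, $\mu(f)=\int f\,d\mu$ and
$(\theta^y\omega)(x)=\omega(x+y)$. For $\omega\in\cE$, the \emph{quenched} law $P^\omega_a$
is the law of the Markov chain $Z=(Z_n)_{n\in\N_0}$ that starts at $a$ and jumps from $x$ to
$x+1$ with probability $\omega(x)$, and to $x-1$ otherwise. The \emph{annealed} law is
$P_a^\mu=\int P_a^\omega\,\mu(d\omega)$. The process $-Z$ is a walk in the environment
$x\mapsto 1-\omega(-x)$, whose law is again basic. We call this symmetry \emph{reflection}.

\begin{proposition}[{\bf Speed of RWRE}~\cite{S75}]
\label{p:speed}
Let $\mu$ be basic. There is a constant $v_\mu$ such that $Z_n/n\to v_\mu$, $P_0^\mu$-a.s.
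\end{proposition}

Let $H_y=\inf\{n\in\N_0\colon Z_n=y\}$ and, with the convention $e^{-\infty}=0$, let
\begin{equation}
f_r(\omega)=-\log E_0^\omega\big[e^{-rH_1}\big]\geq 0,\qquad r>0.
\end{equation}

\begin{proposition}[{\bf Quenched LDP for RWRE}~\cite{GdH94,CGZ00}]
\label{p:static}
Let $\mu$ be basic. For $\mu$-a.e.\ $\omega$, the laws of $Z_n/n$ under $P_0^\omega$ satisfy
the LDP with rate $n$ and a deterministic rate function $\cI$. This function is finite and
continuous on $[-1,1]$, is infinite elsewhere, and satisfies
\begin{equation}
\label{e:I}
\cI(x)=\sup_{r>0}\,\big[x\,\mu(f_r)-r\big],\qquad x\in[0,1].
\end{equation}
Its values on $[-1,0]$ are obtained by reflection. If $v_\mu=0$, then $0$ is its only zero.
\end{proposition}

\noindent
Formula~\eqref{e:I} is the hitting time representation of~\cite{CGZ00} (see
also~\cite[Chapter VII]{dH00}). It is usually written with a supremum over all
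$\lambda=-r\in\R$. In the nested case the generating function of $H_1$ is infinite for
$\lambda>0$, and the point $\lambda=0$ can be left out by monotone convergence.

\subsection{RWCRE: Cooling}
\label{s:RWCRE}

A \emph{cooling map} is a sequence of integers $0=\tau(0)<\tau(1)<\cdots$. Set
$\ell(n)=\inf\{k\colon\tau(k)>n\}$. Let $\Omega=(\omega_k)_{k\in\N}$ have law $\mu^\N$.

\begin{definition}[{\bf RWCRE}]
The quenched law $P_0^{\Omega,\tau}$ is the law of the Markov chain $X=(X_n)_{n\in\N_0}$ that
starts at $0$ and, at time $n$, jumps from $x$ to $x+1$ with probability $\omega_{\ell(n)}(x)$,
and to $x-1$ otherwise. The annealed law is
$P_0^{\mu,\tau}=\int P_0^{\Omega,\tau}\,\mu^\N(d\Omega)$.
\end{definition}

Our only assumption on $\tau$ is
\begin{equation}
\label{e:cool}
\lim_{n\to\infty}\ell(n)/n=0.
\end{equation}
Since $\tau(\ell(n)-1)\leq n$, this holds when $\tau(k)/k\to\infty$. In particular, it holds
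under the assumption $\tau(k)-\tau(k-1)\to\infty$ of~\cite{ACCH}. We also admit the
\emph{frozen} map $\tau(1)=\infty$, for which $\ell\equiv1$ and $X$ is RWRE.

Given $n$, the resampling times cut $[0,n]$ into $\ell=\ell(n)$ \emph{pieces} $[s_{k-1},s_k]$
of lengths $t_k$, where
\begin{equation}
s_k=\tau(k)\wedge n,\qquad t_k=s_k-s_{k-1},\qquad t_1+\dots+t_\ell=n.
\end{equation}
We suppress the dependence on $n$, and note that $t_\ell$ may be zero. By the Markov property,
for integers $a_0=0,a_1,\dots,a_\ell$,
\begin{equation}
\label{e:prod}
P_0^{\Omega,\tau}\big(X_{s_k}=a_k\text{ for }1\leq k\leq\ell\big)
=\prod_{k=1}^{\ell}P^{\omega_k}_{a_{k-1}}(Z_{t_k}=a_k).
\end{equation}
The probability of an entire path of length $n$ factorises in the same way. Integrating over the
independent and shift-invariant environments $\omega_k$, we see that, under $P_0^{\mu,\tau}$,
\begin{equation}
\label{e:ann}
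(X_n)_{n\in\N_0}\quad\text{has the law of}\quad
\Big(\sum_{k=1}^{\ell(n)}Z^{(k)}_{t_k}\Big)_{n\in\N_0},
\end{equation}
where the $Z^{(k)}$ are independent walks with law $P_0^\mu$.

\subsection{Main results}
\label{s:results}

The first two theorems contain the main result of~\cite{ACCH}.

\begin{theorem}[{\bf SLLN for RWCRE}]
\label{t:SLLN}
Let $\mu$ be basic and assume~\eqref{e:cool}. For $\mu^\N$-a.e.\ $\Omega$ we have
$X_n/n\to v_\mu$, $P_0^{\Omega,\tau}$-a.s.
\end{theorem}

\begin{theorem}[{\bf Quenched LDP for RWCRE}]
\label{t:LDP}
Let $\mu$ be basic, assume~\eqref{e:cool}, and let $\cI$ be as in Proposition~\ref{p:static}.
For $\mu^\N$-a.e.\ $\Omega$, all closed sets $F\subset\R$ and all open sets $O\subset\R$ satisfy
\begin{align}
\label{e:LDup}
\limsup_{n\to\infty}\frac1n\log P_0^{\Omega,\tau}(X_n/n\in F)&\leq-\inf_F\cI,\\
\label{e:LDlow}
\liminf_{n\to\infty}\frac1n\log P_0^{\Omega,\tau}(X_n/n\in O)&\geq-\inf_O\cI.
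\end{align}
\end{theorem}

When $v_\mu\neq0$, the SLLN is derived from the following statement.

\begin{theorem}[{\bf Cooling ergodic theorem}]
\label{t:CET}
Let $\psi^{(k)}=(\psi^{(k)}_t)_{t\in\N_0}$, $k\in\N$, be real-valued processes under a
probability measure $\PP$, and let $L\in\R$ and $C<\infty$. Assume that:
\begin{itemize}
\item[$(A1)$] The processes are pairwise independent.
\item[$(A2)$] $\psi_0^{(k)}=0$ and $|\psi^{(k)}_{t+1}-\psi^{(k)}_t|\leq C$ for all $k$ and $t$.
\item[$(A3)$] For every $\gep>0$, the numbers
\[
\beta_i(\gep)=\sup_{k\in\N}\ \max_{2^i\leq t<2^{i+1}}
\PP\big(|\psi^{(k)}_t-Lt|>\gep t\big),\qquad i\in\N_0,
\]
have a finite sum.
\end{itemize}
If~\eqref{e:cool} holds, then $S_n=\sum_{k=1}^{\ell(n)}\psi^{(k)}_{t_k}$ satisfies
$S_n/n\to L$, $\PP$-a.s.
\end{theorem}

\noindent
In~\cite{ACCH} the probabilities in $(A3)$ are required to be $O(t^{-\delta})$ for some
$\delta>0$, which makes $\beta_i(\gep)$ decay geometrically. The normalisation at time zero
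in $(A2)$ is implicit there, through the use of the bound $|\psi^{(k)}_t|\leq Ct$.

The estimates behind the LDP also give the following result. Put
$\cI^*(\lambda)=\sup_{x\in\R}[\lambda x-\cI(x)]$.

\begin{theorem}[{\bf Exponential concentration of cumulants}]
\label{t:conc}
Let $\mu$ be basic and assume~\eqref{e:cool}. For $\lambda\in\R$ and $\gep>0$ there are
$C,c\in(0,\infty)$ such that, for all $n\in\N$,
\begin{equation}
\mu^\N\Big(\Omega\colon\Big|\frac1n\log E_0^{\Omega,\tau}\big[e^{\lambda X_n}\big]
-\cI^*(\lambda)\Big|>\gep\Big)\leq Ce^{-cn}.
\end{equation}
\end{theorem}

\noindent
For the frozen map this is the concentration inequality for RWRE in~\cite{ACCH}, with
$e^{-cn^{1-\delta}}$ improved to $e^{-cn}$.

\subsection{Discussion}
\label{s:disc}

\paragraph{Comparison with earlier proofs.}
We refer to the arXiv version of~\cite{ACCH} of March 2018. There the ergodic theorem requires
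an iterated splitting of the pieces according to their lengths, and a separate analysis of the
last piece. Here one variance bound treats all pieces at once. The strong laws in~\cite{ACCH}
and~\cite{AC20} both assume a polynomial rate of convergence, which~\cite{ACCH} obtains for
RWRE from the annealed LDP and the slow-down estimates of Dembo, Peres and
Zeitouni~\cite{DPZ96}. At positive speed, our weaker condition $(A3)$ follows from
Proposition~\ref{p:speed} alone. We note that~\cite{AC20} already allows Ces\`aro divergent
gaps in the strong law, and also treats unbounded variables, which we do not.

For the LDP, \cite{ACCH} appeals to Campos \emph{et al.}~\cite{CDRRS13} for the existence of a
convex rate function, and identifies it by combining the ergodic theorem with the concentration
of cumulants. The route through cumulants is also the one outlined in~\cite{AC26}. We bound the
probabilities themselves, and so need no existence theorem, no change of measure, no ergodic
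theorem and no special treatment of the flat piece of $\cI$.

\paragraph{Starting points of the pieces.}
In~\cite{ACCH}, the quenched cumulant generating function of $X_n$ is written as a sum over
pieces started at the origin. This identity is exact for the variant of the model in which each
new environment is centred at the current position of the walk. For the model as defined, the
$k$-th piece starts at the random site $X_{s_{k-1}}$, and our union bound takes this into
account. The proofs below apply to the centred variant as well. Its annealed law is the same,
and in Sections~\ref{s:up} and~\ref{s:low} one only has to translate the $k$-th row of each set
$A$ by minus the prescribed value of $X_{s_{k-1}}$.

\paragraph{Origin of the tools.}
The individual techniques are classical. Chebyshev's inequality along geometric subsequences is
used as in Etemadi~\cite{E81}. Deducing dyadic summability from a strong law by the second
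Borel--Cantelli lemma is the idea behind Prokhorov's criterion~\cite{P50} for independent
summands. The hitting time bound~\eqref{e:chernoff} is the standard one from~\cite{CGZ00}.
Counting skeletons and concatenating blocks are familiar from first-passage percolation (see
e.g.~\cite{GK84}). A martingale concentration inequality also appears in~\cite{ACCH}, where
it is applied to a truncated Laplace transform of $H_n$. We truncate each one-step factor
instead, which avoids the loss in the exponent.

\section{Cooling ergodic theorem}
\label{s:CET}

\begin{proof}[Proof of Theorem~\ref{t:CET}]
Replacing $\psi_t^{(k)}$ by $\psi_t^{(k)}-Lt$ and $C$ by $C+|L|$, we may assume that $L=0$.
Fix $\gep>0$ and write $\beta_i=\beta_i(\gep)$. Given $n$, call the $k$-th piece \emph{bad} if
$|\psi^{(k)}_{t_k}|>\gep t_k$. Let $p_k$ be the probability of this event, and let $B_n$ be the
total length of the bad pieces. By $(A2)$,
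\begin{equation}
\label{e:SB}
|S_n|\leq\gep n+CB_n.
\end{equation}
For every $h\in\N$, separating the pieces shorter than $2^h$ from the others gives
\[
\EE[B_n]=\sum_k t_kp_k\leq 2^h\ell(n)+n\sup_{i\geq h}\beta_i.
\]
Hence $\EE[B_n]=o(n)$, by~\eqref{e:cool} and $(A3)$. By $(A1)$,
\[
\Var(B_n)\leq\sum_k t_k^2p_k\leq n\max_k t_kp_k\leq n\sum_{i\colon 2^i\leq n}2^{i+1}\beta_i.
\]
Let $n_j=\lfloor(1+\gep)^j\rfloor\geq\frac12(1+\gep)^j$. Summing a geometric series, we get
\begin{equation}
\sum_{j\in\N}\frac{\Var(B_{n_j})}{n_j^2}
\leq\sum_{i\in\N_0}2^{i+1}\beta_i\sum_{j\colon n_j\geq2^i}\frac1{n_j}
\leq\frac{4(1+\gep)}{\gep}\sum_{i\in\N_0}\beta_i<\infty.
\end{equation}
Chebyshev's inequality and the Borel--Cantelli lemma now yield $B_{n_j}/n_j\to0$ a.s., so
$\limsup_j|S_{n_j}|/n_j\leq\gep$ a.s.\ by~\eqref{e:SB}. Finally, $|S_{n+1}-S_n|\leq C$ by
$(A2)$, and $n_{j+1}/n_j\to1+\gep$. Therefore $\limsup_n|S_n|/n\leq(1+C)\gep$ a.s., and we
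let $\gep\downarrow0$ along a sequence.
\end{proof}

\section{Concentration of quenched probabilities and cumulants}
\label{s:conc}

In this section $\mu$ is basic and~\eqref{e:cool} holds. A statement about $(\Omega,n)$ holds
\emph{with exponentially high probability} (w.e.h.p.) if, for some $C,c\in(0,\infty)$, it fails
with $\mu^\N$-probability at most $Ce^{-cn}$ for all $n$. It is enough to check this for large
$n$, and the property is preserved under finite intersections. By the Borel--Cantelli lemma, for
$\mu^\N$-a.e.\ $\Omega$ such a statement is true for all large $n$.

We first state an inequality for sums over deterministic sets of sites. It gives an upper bound
on quenched probabilities in Section~\ref{s:up} and a lower bound in Section~\ref{s:low}.

\subsection{Concentration for spatial sums}

A function on $\cE$ is \emph{local} if it is bounded, measurable and depends on finitely many
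coordinates. It is \emph{quasilocal} if it is a uniform limit of local functions. For a finite
set $A\subset\N\times\Z$, put
\[
\Sigma_Af=\sum_{(k,y)\in A}f(\theta^y\omega_k).
\]

\begin{lemma}[{\bf Spatial sums}]
\label{l:sums}
Let $f$ be quasilocal and $\gep>0$. There is a $c>0$ such that, for all $n\in\N$ and all $A$
with $|A|\leq n$,
\[
\mu^\N\big(\big|\Sigma_Af-|A|\,\mu(f)\big|>\gep n\big)\leq2e^{-cn}.
\]
\end{lemma}

\begin{proof}
We use the bounded differences inequality~\cite{M89}: if $\Phi$ is a function of $N$ independent
variables, and changing any one of them changes $\Phi$ by at most $D$, then $\Phi$ deviates from
its mean by more than $u$ with probability at most $2\exp(-2u^2/(ND^2))$.

Choose a local $g$ with $\|f-g\|_\infty\leq\gep/4$, say with $|g|\leq M$ and depending on $R$
coordinates. On the event in the lemma, $\Sigma_Ag$ deviates from its mean $|A|\,\mu(g)$ by more
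than $u=\gep n/2$. This sum involves at most $N=Rn$ of the independent variables $\omega_k(x)$.
Each of them enters at most $R$ terms, so we can take $D=2RM$. The claim follows with
$c=\gep^2/(8R^3M^2)$.
\end{proof}

\subsection{Upper bound: counting skeletons}
\label{s:up}

\begin{proposition}[{\bf Upper bound}]
\label{p:up}
For every $\gep>0$, w.e.h.p.,
\[
P_0^{\Omega,\tau}(X_n=b)\leq e^{-n[\cI(b/n)-\gep]}\qquad\text{for all }b\in\Z\cap[-n,n].
\]
\end{proposition}

\begin{proof}
By reflection, it suffices to consider $b\geq0$. Fix $r>0$.

\medskip\noindent
{\bf 1.}
For $K\in\N$, the function $E_0^\omega[e^{-rH_1};H_1\leq K]$ is local, is at least
$\fc e^{-r}$, and is within $e^{-rK}$ of $E_0^\omega[e^{-rH_1}]$. Hence $f_r$ is quasilocal.
For $a<a'$, Markov's inequality and the strong Markov property at $H_{a+1},\dots,H_{a'-1}$ give
\begin{equation}
\label{e:chernoff}
P_a^\omega(Z_t=a')\leq e^{rt}E_a^\omega\big[e^{-rH_{a'}}\big]
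=\exp\Big(rt-\sum_{a\leq y<a'}f_r(\theta^y\omega)\Big).
\end{equation}
The last expression also bounds the first when $a\geq a'$, because the sum is then empty.

\medskip\noindent
{\bf 2.}
A \emph{skeleton} is a possible value $\mathbf a=(a_0,\dots,a_\ell)$ of
$(X_{s_0},\dots,X_{s_\ell})$. A walk of $t$ steps has $t+1$ possible displacements. By the
inequality of arithmetic and geometric means and~\eqref{e:cool}, the number of skeletons is
\begin{equation}
\label{e:count}
\prod_{k=1}^{\ell}(1+t_k)\leq\Big(1+\frac n\ell\Big)^{\ell}=e^{o(n)}.
\end{equation}
To each skeleton attach the set
\[
A(\mathbf a)=\{(k,y)\colon 1\leq k\leq\ell,\ a_{k-1}\leq y<a_k\}.
\]
Its cardinality is $\sum_k(a_k-a_{k-1})^+$, which lies between $a_\ell$ and $n$. Since
$\mu(f_r)\geq0$, Lemma~\ref{l:sums} and a union bound based on~\eqref{e:count} show that,
w.e.h.p.,
\[
\Sigma_{A(\mathbf a)}f_r\geq a_\ell\,\mu(f_r)-\tfrac13\gep n
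\qquad\text{for all skeletons }\mathbf a.
\]
By~\eqref{e:prod} and~\eqref{e:chernoff}, the quenched probability of $\mathbf a$ is at most
$\exp(rn-\Sigma_{A(\mathbf a)}f_r)$. Summing over the skeletons with $a_\ell=b$ and
using~\eqref{e:count} once more, we obtain that, w.e.h.p.,
\begin{equation}
\label{e:fixedr}
P_0^{\Omega,\tau}(X_n=b)\leq\exp\big(rn-b\,\mu(f_r)+\tfrac23\gep n\big)
\qquad\text{for all }0\leq b\leq n.
\end{equation}

\medskip\noindent
{\bf 3.}
By~\eqref{e:I} and the continuity of $\cI$, the sets
$\{x\in[0,1]\colon x\,\mu(f_r)-r>\cI(x)-\frac13\gep\}$, $r>0$, form an open cover of $[0,1]$.
Take a finite subcover and apply~\eqref{e:fixedr} to the corresponding values of $r$.
\end{proof}

\subsection{Lower bound: concatenating blocks}
\label{s:low}

\begin{proposition}[{\bf Lower bound}]
\label{p:low}
For every $x\in[-1,1]$ and $\gep>0$, w.e.h.p.,
\[
P_0^{\Omega,\tau}\big(|X_n/n-x|<\gep\big)\geq e^{-n[\cI(x)+\gep]}.
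\]
\end{proposition}

\begin{proof}
We may assume that $x\neq0$. Indeed, by the continuity of $\cI$, the claim at $0$ follows from
the claim at a nearby point with $\gep/2$ in place of $\gep$.

\medskip\noindent
{\bf 1.}
We first find integers $m\geq1$ and $z\neq0$ such that $g(\omega)=-\log P_0^\omega(Z_m=z)$ is
local and
\begin{equation}
\label{e:block}
|z/m-x|<\gep,\qquad \mu(g)/m<\cI(x)+\gep.
\end{equation}
Fix $\eta>0$. For $j\in\N$, choose $z_j\in\{-j,-j+2,\dots,j\}$ with $|z_j-jx|\leq1$, and set
\[
d_j=2\lceil\eta j\rceil,\qquad m_j=j+d_j,\qquad g_j(\omega)=-\log P_0^\omega(Z_{m_j}=z_j).
\]
By ellipticity, $0\leq g_j\leq\kappa m_j$, so $g_j$ is local. If $|Z_j/j-x|<\eta$, then
$|Z_j-z_j|$ is even and at most $d_j$, so some path of $d_j$ steps leads from $Z_j$ to $z_j$.
Hence
\[
P_0^\omega(Z_{m_j}=z_j)\geq e^{-\kappa d_j}\,P_0^\omega\big(|Z_j/j-x|<\eta\big).
\]
The static LDP gives $\limsup_jg_j/m_j\leq\limsup_j g_j/j\leq\cI(x)+2\eta\kappa$, $\mu$-a.s.
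Since $g_j/m_j\leq\kappa$, Fatou's lemma gives the same bound for $\limsup_j\mu(g_j)/m_j$.
Moreover, $z_j/m_j\to x/(1+2\eta)\neq0$. Thus $(m,z)=(m_j,z_j)$ works for $\eta$ small and then
$j$ large.

\medskip\noindent
{\bf 2.}
Cut the $k$-th piece into $\lfloor t_k/m\rfloor$ blocks of $m$ steps, followed by fewer than $m$
leftover steps. If $q$ is the total number of blocks, then the total number of leftover steps is
$u=n-qm\leq m\ell(n)=o(n)$. Let $G_n$ be the event that $X$ moves by exactly $z$ across every
block and by $+1$ in every leftover step. On $G_n$,
\[
X_n=qz+u=nz/m+o(n).
\]
So $G_n\subset\{|X_n/n-x|<\gep\}$ for large $n$, by~\eqref{e:block}.

On $G_n$, every block starts at a deterministic site. Let $A$ be the set of pairs $(k,y)$ such
that a block of the $k$-th piece starts at $y$. Different blocks give different pairs because
$z\neq0$. Hence $|A|=q\leq n/m$, and the Markov property gives
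\[
P_0^{\Omega,\tau}(G_n)\geq\exp(-\kappa u-\Sigma_Ag).
\]
By Lemma~\ref{l:sums}, for every $\gep'>0$ we have w.e.h.p.\
$\kappa u+\Sigma_Ag\leq n[\mu(g)/m+\gep']$. The second inequality in~\eqref{e:block} is strict,
so a small enough $\gep'$ completes the proof.
\end{proof}

\subsection{Concentration: from probabilities to cumulants}

\begin{proof}[Proof of Theorem~\ref{t:conc}]
Let $x\in[-1,1]$ maximise $\lambda x-\cI(x)$, and put $\eta=\gep/(2+|\lambda|)$.
Propositions~\ref{p:low} and~\ref{p:up}, with $\eta$ in place of $\gep$, show that w.e.h.p.
\[
e^{n[\cI^*(\lambda)-(1+|\lambda|)\eta]}
\leq E_0^{\Omega,\tau}\big[e^{\lambda X_n}\big]
\leq(2n+1)\,e^{n[\cI^*(\lambda)+\eta]}.
\]
The claim follows because $2n+1\leq e^{\eta n}$ for large $n$.
\end{proof}

\section{Proofs of SLLN and LDP}
\label{s:final}

\subsection{Proof of Theorem~\ref{t:SLLN}}

To verify $(A3)$, we find inside a single RWRE trajectory independent copies of the walk, one for
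each dyadic scale.

\begin{lemma}[{\bf Dyadic summability for RWRE}]
\label{l:dyadic}
Let $\mu$ be basic with $v=v_\mu>0$. For every $\gep>0$,
\[
\sum_{i\in\N_0}P_0^\mu\Big(\max_{t\leq2^{i+1}}|Z_t-vt|>\gep2^i\Big)<\infty.
\]
\end{lemma}

\begin{proof}
Put $N_i=2^{i+1}$ and $\sigma_i=H_{3N_i}$. These times are a.s.\ finite because $v>0$. Define
\[
W^i_t=Z_{\sigma_i+t}-Z_{\sigma_i},\qquad 0\leq t\leq N_i.
\]
Note that $\sigma_{i+1}\geq\sigma_i+3N_i$. By the strong Markov property, for $\mu$-a.e.\
$\omega$ the paths $W^i$ are independent under $P_0^\omega$, and $W^i$ is an $N_i$-step walk from
$0$ in the environment $\theta^{3N_i}\omega$. Its law depends only on the $\omega(y)$ with
$2N_i<y<4N_i$. These intervals are disjoint, and $\mu$ is i.i.d. Therefore the $W^i$ are also
independent under $P_0^\mu$, and $W^i$ has the annealed law of $(Z_t)_{t\leq N_i}$.

By Proposition~\ref{p:speed}, a.s.\ $3N_i/\sigma_i=Z_{\sigma_i}/\sigma_i\to v$, so
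$\sigma_i=O(N_i)$. Using the same proposition again, we get
\[
\max_{t\leq N_i}|W^i_t-vt|\leq2\max_{s\leq\sigma_i+N_i}|Z_s-vs|=o(N_i)\qquad P_0^\mu\text{-a.s.}
\]
Thus a.s.\ only finitely many of the independent events
$\{\max_{t\leq N_i}|W_t^i-vt|>\gep2^i\}$ occur. By the second Borel--Cantelli lemma, their
probabilities have a finite sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:SLLN}]
By reflection, we may assume that $v_\mu\geq0$.

\medskip\noindent
{\bf Case $v_\mu>0$.}
Apply Theorem~\ref{t:CET} to the walks $Z^{(k)}$ in~\eqref{e:ann}, with $L=v_\mu$ and $C=1$.
Conditions $(A1)$ and $(A2)$ are clear. Condition $(A3)$ holds because $\beta_i(\gep)$ is at
most the $i$-th term of the series in Lemma~\ref{l:dyadic}. Hence the event
$\{X_n/n\to v_\mu\}$ has annealed probability one, and so it has quenched probability one for
$\mu^\N$-a.e.\ $\Omega$.

\medskip\noindent
{\bf Case $v_\mu=0$.}
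For $\delta\in(0,1)$, the number $\gamma=\min_{\delta\leq|x|\leq1}\cI(x)$ is positive by
Proposition~\ref{p:static}. By Proposition~\ref{p:up}, for $\mu^\N$-a.e.\ $\Omega$ and all large $n$,
\[
P_0^{\Omega,\tau}(|X_n|\geq\delta n)\leq(2n+1)\,e^{-\gamma n/2}.
\]
Apply the Borel--Cantelli lemma under $P_0^{\Omega,\tau}$, and let $\delta\downarrow0$ along a
sequence.
\end{proof}

\subsection{Proof of Theorem~\ref{t:LDP}}

\begin{proof}
For $\mu^\N$-a.e.\ $\Omega$ the following holds: for every rational $\gep>0$ and every rational
$x\in[-1,1]$, the bounds in Propositions~\ref{p:up} and~\ref{p:low} are valid for all large $n$.
Fix such an $\Omega$. Summing the upper bound over the at most $2n+1$ sites $b\in nF\cap[-n,n]$
and letting $\gep\downarrow0$ gives~\eqref{e:LDup}. The lower bound shows that the left-hand side
of~\eqref{e:LDlow} is at least $-\cI(x)$ for every rational $x\in O\cap[-1,1]$. This
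gives~\eqref{e:LDlow}, because $\cI$ is continuous on $[-1,1]$ and infinite elsewhere.
\end{proof}

\end{document}
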